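\documentclass[leqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bk}{\boldsymbol{\kappa}}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\wid}{wd}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{A monomial basis of orthogonal matrix invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

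\begin{abstract}
We construct a linear basis of the ring of invariants of ${\rm O}_n$ acting by conjugation on any number of general and symmetric $n\times n$ matrices, for every $n$ and in every characteristic other than $2$. The basis consists of the monomials in the classical generators for which all chains in a weighted poset of words have weight at most $n$. We bound the number of these monomials by the Robinson--Schensted correspondence, and show that they span by a straightening law. As a consequence, the ideal of relations has a square-free initial ideal.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The two fundamental theorems of invariant theory describe a ring of invariants by generators and relations. To compute in the ring one also needs a normal form, that is, a set of monomials in the generators which is a linear basis. For vector invariants of the classical groups this is provided by the standard monomials of De Concini and Procesi \cite{DP}.

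In this paper we solve the normal form problem for orthogonal invariants of matrices. Let $\F$ be an algebraically closed field with ${\rm char}\,\F\neq2$. Let ${\rm O}_n$ act by simultaneous conjugation on $p$ general and $q$ symmetric matrices, and put
\[
R_\F=\F\big[M_n^{\,p}\oplus {\rm Sym}_n^{\,q}\big]^{{\rm O}_n}.
\]
This ring is generated by the coefficients $\sigma_t(X_u)$ of the characteristic polynomials of the words $X_u$ in the matrices and their transposes. The result is due to Sibirskii \cite{Si} and Procesi \cite{Pr} in characteristic zero, and to Zubkov \cite{Zu} in general. The relations for general matrices were found by Procesi \cite{Pr} in characteristic zero and by Lopatin \cite{Lo1,Lo2} in odd characteristic. They do not tell which monomials are independent, and finer descriptions of $R_\F$ have been obtained for small $n$ (see for example \cite{Dj,LF,SR}).

Let $u^*$ denote the transpose of a word $u$, and let $u^\infty=uuu\cdots$. We order the primitive words by
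\begin{equation}\label{eq:order}
u\prec v\quad\text{if}\quad u^\infty<v^\infty\ \text{ and }\ (u^*)^\infty<(v^*)^\infty\ \text{ lexicographically}.
\end{equation}
Given a monomial in the generators, give a primitive word $u$ the weight $t$, where $t$ is maximal such that $\sigma_t(X_u)$ is a factor. Words which differ by rotation or transposition give the same generator, and so get the same weight. The \emph{width} of the monomial is the maximal total weight of a chain for \eqref{eq:order}. Our main result (Theorem \ref{thm:main}) is that
\begin{equation}\label{eq:main}
\text{\emph{the monomials of width at most $n$ form a basis of $R_\F$.}}
\end{equation}
It yields a Gr\"obner basis of the relations with square-free leading terms, and a basis of the algebra of equivariant matrix-valued maps.

For a single symmetric matrix, \eqref{eq:main} says that $\sigma_1,\dots,\sigma_n$ generate $R_\F$ freely. For multilinear invariants of general matrices, it gives the basis of Baik and Rains \cite[Section 8]{BR}, indexed by fixed point free involutions with no increasing subsequence longer than $n$. This is the closest earlier result. Their basis is not stable under permuting the matrices, so setting matrices equal produces only a spanning set. In characteristic zero there are also bases coming from representation theory, such as the restricted Schur polynomials \cite{Ke}, whose elements are sums over a symmetric group. As far as we know, no basis of $R_\F$ made of monomials was known for general $n$, even over $\C$.

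The proof has two independent halves. In the first, we encode a monomial by an involution, sorting periodic words as Gessel and Reutenauer do \cite{GR}. We show that the monomial is determined by the dual equivalence classes of certain pieces of the tableau of this involution. The point is that the $P$-tableau of one such involution and the $Q$-tableau of another define a permutation which has the same periodic words as both. This bounds the number of monomials of width at most $n$ by the dimension of the space of invariants.

In the second half, we antisymmetrize a monomial of larger width along a chain. The chain has to be chosen with care, because it meets the same trace at several places and in both directions. We select it by a score satisfying an exchange inequality, in the spirit of the cut-and-paste arguments for shortest curves \cite{FHS}. Both the score and the rule for breaking ties are made invariant under transposition. We then show that no term of the resulting identity exceeds the given monomial, and that the occurrences of this monomial do not cancel.

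We do not treat skew-symmetric matrices, characteristic $2$, or the Pfaffian invariants of ${\rm SO}_n$ for even $n$ \cite{ATZ}. For the last of these, involutions with $n$ fixed points seem to be the natural objects to try.

Section \ref{sec:prel} collects the known results that we use. In Section \ref{sec:width}, we define the width and prove the upper bound. In Section \ref{sec:chains}, we construct the chains, and in Section \ref{sec:straight} we prove the straightening law. The main theorem and its consequences are in Section \ref{sec:basis}.

\section{Preliminaries}\label{sec:prel}

\subsection{Notations}
Put $g=2p+q$ and $\A=\{2,4,\dots,2g\}$. (The odd numbers are reserved for Section \ref{sec:straight}.) Fix any involution $a\mapsto a^*$ of $\A$ with $q$ fixed points. Let $X_a$ $(a\in\A)$ be $n\times n$ matrices which are generic subject to $X_{a^*}=X_a^T$. For a word $u=a_1\cdots a_r$, put $u^*=a_r^*\cdots a_1^*$ and $X_u=X_{a_1}\cdots X_{a_r}$. Define $\sigma_t$ by $\det(1+\xi X)=\sum_t\sigma_t(X)\xi^t$.

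A nonempty word is \emph{primitive} if it is not a proper power. A primitive word $u$ is determined by $u^\infty$. Its \emph{bracelet} $[u]$ is the set of rotations of $u$ and of $u^*$. The length of $u$ is called the length of the bracelet $b=[u]$, and is denoted by $|b|$.

A \emph{multipartition} is a family $\bk=(\kappa^b)$ of partitions indexed by the bracelets, almost all empty. Its degree is $\sum_b|\kappa^b|\,|b|$. Let $\M_d$ be the finite set of multipartitions of degree $d$.

Let $A$ be the polynomial ring over $\Z$ in symbols $\sigma_t(b)$, where $t\geq1$ and $b$ is a bracelet. Define $\tr(b^k)\in A$ by Newton's formula for the $k$th power sum in terms of elementary symmetric functions. Put
\[
\sigma_{\bk}=\prod_{b,i}\sigma_{\kappa^b_i}(b),\qquad \tr_{\bk}=\prod_{b,i}\tr\big(b^{\kappa^b_i}\big).
\]
The $\sigma_{\bk}$ are the monomials of $A$. By Newton's formula,
\begin{equation}\label{eq:newton}
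\tr_{\bk}=\pm\Big(\prod_{b,i}\kappa^b_i\Big)\sigma_{\bk}+\sum_{\bk'}c_{\bk'}\sigma_{\bk'}\qquad(c_{\bk'}\in\Z),
\end{equation}
where each $\bk'$ has the same sizes $|\kappa^b|$ as $\bk$ and has more parts. We evaluate elements of $A$ on $n\times n$ matrices by $\sigma_t([u])\mapsto\sigma_t(X_u)$. This sends $\tr([u]^k)$ to $\tr(X_u^k)$.

\subsection{Generators and dimensions}
Let $R_{\F,d}$ be the component of $R_\F$ of degree $d$.

\begin{thm}[\cite{Pr,Si,Zu}]\label{thm:gen}
The values of $\sigma_{\bk}$ for $\bk\in\M_d$ span $R_{\F,d}$.
\end{thm}

In \cite{Zu} this is stated for $q=0$, with generators $\sigma_t(X_u)$ for all words $u$. Primitive words suffice, since $\sigma_t(X^j)$ is an integer polynomial in the $\sigma_i(X)$. The case $q>0$ follows by restriction, since $X\mapsto(X+X^T)/2$ is an equivariant projection onto ${\rm Sym}_n$.

\begin{lem}\label{lem:dim}
We have
\begin{equation}\label{eq:dim}
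\dim R_{\F,d}\ \geq\ \dim R_{\C,d}=\sum_{\nu,(\la^a)}c^{\,\nu}_{(\la^a)} .
\end{equation}
Here $c^{\,\nu}_{(\la^a)}$ is the coefficient of the Schur function $s_\nu$ in $\prod_{a\in\A}s_{\la^a}$. The sum is over partitions $\nu$ of $2d$ with even columns and $\nu_1\leq n$, and over families with $\la^a=\la^{a^*}$ in which $\la^a$ has even columns whenever $a=a^*$.
\end{lem}

\begin{proof}
Let $V=\C^n$. The symmetric algebras of $V\otimes V$ and $S^2V$ are $\bigoplus_\mu S_\mu V\otimes S_\mu V$ and $\bigoplus_\mu S_{2\mu}V$. The space $(S_\nu V)^{{\rm O}_n}$ is a line if $\nu$ has at most $n$ rows, all even, and is zero otherwise (see \cite[Chapters I and VII]{Mac}). Conjugating all partitions gives the equality.

The group scheme ${\rm O}_n$ is smooth over $\Z[\frac12]$, so its coordinate ring is torsion free. Hence the invariant polynomials of degree $d$ over $\Z[\frac12]$ form a direct summand of the module of all polynomials of degree $d$. This summand has rank $\dim R_{\C,d}$, and a basis of it remains independent in $R_{\F,d}$.
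\end{proof}

\subsection{Robinson--Schensted correspondence and dual equivalence}\label{subsec:RS}
Let $w\mapsto(P(w),Q(w))$ be the Robinson--Schensted correspondence for permutations of $S=\{1,\dots,2d\}$. Recall that $P(w^{-1})=Q(w)$, and that the first row of the shape of $w$ has the length of a longest increasing subsequence. The fixed point free involutions correspond to the pairs $(T,T)$ where $T$ has even columns \cite{Ful}.

For an interval $I\subset S$, let $w|_I$ be the subword of $w$ in the positions $I$, and $w|^I$ the subword formed by the values in $I$. The \emph{pattern} of a subword is the permutation with the same relative order.

Suppose that $S=\bigsqcup_{a\in\A}S_a$ is divided into consecutive intervals, possibly empty, in the order of $\A$. We call them \emph{blocks}. For standard tableaux $T,T'$, write $T\sim T'$ if for every $a$ the skew subtableaux with entries in $S_a$ have the same shape and are dual equivalent. We need the following facts (see \cite{Ful,Ha}).

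\begin{enumerate}
\item[(R1)] Up to renumbering the entries, $P(w|^I)$ and $Q(w|_I)$ are the rectifications of the subtableaux of $P(w)$ and $Q(w)$ with entries in $I$.
\item[(R2)] If $P(w)=P(w')$ and $Q(w)\sim Q(w')$, then $w|_{S_a}$ and $w'|_{S_a}$ are Knuth equivalent for every $a$. In particular, $w(S_a)=w'(S_a)$.
\item[(R3)] The standard tableaux of shape $\nu$ whose subtableau on $S_a$ rectifies to shape $\la^a$ for all $a$ fall into $c^{\,\nu}_{(\la^a)}$ classes under $\sim$.
\end{enumerate}
For (R2), recall that dual equivalence is generated by elementary moves on three consecutive entries. Such a move on $Q(w)$ is a Knuth move in the same three positions of $w$.

\section{Width and balanced permutations}\label{sec:width}

\subsection{Width of a multipartition}

\begin{df}
The \emph{width} of $\bk$ is
\[
\wid(\bk)=\max\big\{\,\kappa_1^{[u_1]}+\dots+\kappa_1^{[u_r]}\ \big|\ u_1\prec\dots\prec u_r\,\big\},
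\]
where the $u_i$ are primitive words, $\prec$ is the order \eqref{eq:order}, and $\kappa^b_1$ is the largest part of $\kappa^b$ (zero if $\kappa^b$ is empty). Several $u_i$ may lie in the same bracelet. Put $\M_{d,n}=\{\bk\in\M_d\,|\,\wid(\bk)\leq n\}$.
\end{df}

\begin{ex}\label{ex:width}
(1) Let $p=1$ and $q=0$, with letters $x<x^*$. Then $xxx^*\prec xx^*x\prec x^*xx$, and $\sigma_1(xxx^*)$ has width $3$.

(2) Let $p=0$ and $q=2$, with letters $x<y$. The ten monomials of degree $2$ in each letter have the following widths.
\[
\begin{array}{c|l}
1&\sigma_1(xy)^2\\
2&\sigma_2(xy),\ \ \sigma_1(xxyy),\ \ \sigma_1(xxy)\sigma_1(y),\ \ \sigma_1(x)\sigma_1(xyy),\ \ \sigma_1(x)^2\sigma_1(y)^2\\
3&\sigma_1(x)\sigma_1(xy)\sigma_1(y),\ \ \sigma_2(x)\sigma_1(y)^2,\ \ \sigma_1(x)^2\sigma_2(y)\\
4&\sigma_2(x)\sigma_2(y)
\end{array}
\]
\end{ex}

\subsection{Balanced permutations}
Fix blocks with $|S_a|=|S_{a^*}|$ for all $a$, and write $a(s)=a$ for $s\in S_a$.

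\begin{df}
A permutation $w$ of $S$ is \emph{balanced} if $w|_{S_a}$ and $w|^{S_{a^*}}$ have the same pattern for every $a\in\A$.
\end{df}

Let $B_w$ be the permutation of $S$ which maps each $S_a$ increasingly onto $w^{-1}(S_{a^*})$. Then $w$ is balanced if and only if
\begin{equation}\label{eq:balanced}
wB_ww^{-1}\text{ maps each $w(S_a)$ increasingly onto $S_{a^*}$.}
\end{equation}
For $s\in S$, let $u_w(s)$ be the primitive word $u$ with $u^\infty=a(s)\,a(B_ws)\,a(B_w^2s)\cdots$. Put $I_w(u)=\{s\,|\,u_w(s)=u\}$.

Suppose that $w$ is balanced. Since $B_w$ is increasing on each block, $u_w(s)^\infty$ is a weakly increasing function of $s$. The block containing $w(s)$ is indexed by $a(B_w^{-1}s)^*$, which is the first letter of $u_w(s)^*$. So \eqref{eq:balanced} shows in the same way that $(u_w(s)^*)^\infty$ is a weakly increasing function of $w(s)$. Hence both $I_w(u)$ and $w(I_w(u))$ are intervals. Let $\sh_w(u)$ be the shape of the subword $w|_{I_w(u)}$.

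\begin{prop}\label{prop:rigid}
Let $m,m'$ be balanced involutions with $P(m)\sim P(m')$. Then $\sh_m(u)=\sh_{m'}(u)$ for every primitive word $u$.
\end{prop}

\begin{proof}
Let $w$ be the permutation with $P(w)=P(m)$ and $Q(w)=P(m')$. Then (R2) applies to the pair $w,m$ and to the pair $w^{-1},m'$.

We first show that $w$ is balanced. By (R2), $w|_{S_a}$ is Knuth equivalent to $m|_{S_a}$. By (R1), $w|^{S_{a^*}}$ is Knuth equivalent to $m|^{S_{a^*}}$. Since $m$ is balanced, the patterns of $w|_{S_a}$ and $w|^{S_{a^*}}$ have the same $P$-tableau. The same argument for $w^{-1}$, $m'$ and $a^*$ shows that the inverses of these two patterns have the same $P$-tableau. So the patterns are equal.

By (R2), $w^{-1}(S_a)=m'(S_a)=m'^{-1}(S_a)$ for all $a$. Thus $B_w=B_{m'}$ and $I_w(u)=I_{m'}(u)$. As $Q(w)=Q(m')$, we get $\sh_w(u)=\sh_{m'}(u)$ from (R1).

Again by (R2), $w(S_a)=m(S_a)$ for all $a$. Thus $a\circ w^{-1}=a\circ m^{-1}$, and $wB_ww^{-1}=mB_mm^{-1}$ by \eqref{eq:balanced}. It follows that $w(I_w(u))$ and $m(I_m(u))$ are the same interval $J$. Now $\sh_w(u)$ and $\sh_m(u)$ are the shapes of $w|^J$ and $m|^J$. They agree by (R1), since $P(w)=P(m)$.
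\end{proof}

\subsection{The upper bound}
Let $\bk\in\M_d$. For a primitive word $u$, put $e_u=2$ if $u^*$ is a rotation of $u$, and $e_u=1$ otherwise. Let $S$ be the set of pairs $(u,i)$ with $u$ primitive and $1\leq i\leq e_u|\kappa^{[u]}|$, ordered by $u^\infty$ and then by $i$. It has $2d$ elements, and we identify it with $\{1,\dots,2d\}$. Let $S_a$ consist of the pairs in which $u$ begins with $a$.

Choose permutations $\rho_u$ of $\{1,\dots,e_u|\kappa^{[u]}|\}$, unchanged under rotation of $u$ and with $\rho_{u^*}=\rho_u^{-1}$, as follows. Write $\kappa=\kappa^{[u]}$. If $e_u=1$, then $\rho_u$ has shape $\kappa$. If $e_u=2$, then $\rho_u$ is a fixed point free involution of shape $(\kappa_1,\kappa_1,\kappa_2,\kappa_2,\dots)$. Define a fixed point free involution of $S$ by
\[
m_{\bk}(u,i)=(u^*,\rho_u(i)).
\]

\begin{lem}\label{lem:encode}
The involution $m=m_{\bk}$ has the following properties.
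\begin{enumerate}
\item It is balanced, and $\sh_m(u)$ is the shape of $\rho_u$.
\item Its longest increasing subsequence has length $\wid(\bk)$.
\item The shapes $\la^a$ of $m|_{S_a}$ satisfy $\la^a=\la^{a^*}$, and $\la^a$ has even columns if $a=a^*$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The map $B(av,i)=(va,i)$ sends $S_a$ increasingly onto $m^{-1}(S_{a^*})$. So $|S_a|=|S_{a^*}|$, $B=B_m$ and $u_m(u,i)=u$. We have $((va)^*)^\infty=a^*((av)^*)^\infty$ and $\rho_{va}=\rho_{av}$. Hence $B$ preserves the relative order of the values of $m$ on $S_a$.

(2) The distinct words met by an increasing subsequence form a chain for $\prec$. The pairs with a given word $u$ form an increasing subsequence of $\rho_u$, whose maximal length is $\kappa_1^{[u]}$. Conversely, any such choices give an increasing subsequence.

(3) The first claim follows from (1), (R1) and $P(m)=Q(m)$. Let $a=a^*$. Then $\tau=mB$ acts on $S_a$ by $(av,i)\mapsto(av^*,\rho_{av}(i))$, and this is an involution. It has no fixed point, since $av^*=av$ forces $e_{av}=2$. As $m\tau=B$ is increasing on $S_a$, the pattern of $m|_{S_a}$ is that of $\tau^{-1}=\tau$.
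\end{proof}

\begin{cor}\label{cor:count}
We have $|\M_{d,n}|\leq\dim R_{\C,d}$.
\end{cor}

\begin{proof}
Send $\bk\in\M_{d,n}$ to the sizes of the blocks together with the class of $P(m_{\bk})$ under $\sim$. This map is injective by Proposition \ref{prop:rigid} and Lemma \ref{lem:encode}(1). By Lemma \ref{lem:encode}(2),(3), (R1) and (R3), it takes values in a set counted by the sum in \eqref{eq:dim}.
\end{proof}

\section{Greedy chains}\label{sec:chains}

\subsection{Diagrams}
A \emph{diagram} $D=(S,a,\tau,m)$ is a finite set $S$ with a labelling $a:S\to\A$ and two fixed point free involutions $\tau,m$, such that $a(\tau s)=a(s)^*$. From now on $S$ carries no order. Put $B=m\tau$. Then $mBm=B^{-1}$ and $a(ms)=a(B^{-1}s)^*$.

Each orbit of $\langle m,\tau\rangle$ consists of two cycles of $B$, which are exchanged by $m$. If the labels along one of them spell $u^k$ with $u$ primitive, then the orbit contributes a part $k$ to $\kappa^{[u]}$. This defines a multipartition $\bk(D)$, and every multipartition arises in this way. The value of $\tr_{\bk(D)}$ on $n\times n$ matrices is
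\begin{equation}\label{eq:value}
\sum_{j}\ \prod_{\{s,\tau s\}}\big(X_{a(s)}\big)_{j(s),\,j(\tau s)},
\end{equation}
where $j$ runs over the maps $S\to\{1,\dots,n\}$ with $j\circ m=j$.

We represent words by points of the plane. The numbers $1,2,\dots,2g+1$ are called \emph{digits}, and we let $*$ fix the odd ones. Put $K=2g+3$. For a nonempty word $u$ in the digits, let
\[
z(u)=\big(0.u^\infty,\ 0.(u^*)^\infty\big)\in(0,1)^2,
\]
where the expansions are in base $K$. Lexicographic order agrees with the order of real numbers, and $z(u)$ is determined by either of its coordinates. We have $z(va)=\beta_a(z(av))$, where
\[
\beta_a(x,y)=\big(Kx-a,\ (y+a^*)/K\big).
\]
For $w=a_1\cdots a_k$, put $\beta_w=\beta_{a_k}\circ\dots\circ\beta_{a_1}$, an affine map of the whole plane.

The \emph{itinerary} of $s\in S$ is the sequence $a(s)\,a(Bs)\cdots=u^\infty$, and its \emph{position} is $z(s)=z(u)$. Thus $z(Bs)=\beta_{a(s)}(z(s))$, and $z(ms)$ is the mirror image of $z(s)$ in the diagonal.

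\subsection{Signed points and scores}
The two cycles of an orbit occupy the same positions when $u^*$ is a rotation of $u$. We separate them by signs. A \emph{signed point} is a triple $v=(x,y,\ep)$ with $(x,y)\in\mathbb{R}^2$ and $\ep\in\{0,\pm1\}$. The maps $\beta_w$ act on signed points and keep the sign. Comparing pairs lexicographically, we write
\[
\begin{array}{ll}
v<_1v'\ \text{ if }\ (x,-\ep)<(x',-\ep'),\qquad& v\prec v'\ \text{ if }\ x<x'\text{ and }y<y',\\[2pt]
v<_2v'\ \text{ if }\ (y,\ep)<(y',\ep'),& v\lhd v'\ \text{ if }\ v<_1v'\text{ and }v'<_2v.
\end{array}
\]
So $v\lhd v'$ means that $v$ is northwest of $v'$, where a positive sign counts as an infinitesimal move to the northwest. All four relations are transitive and are preserved by $\beta_w$. Two points related by $\lhd$ are incomparable for $\prec$.

For $v\prec v'$, define
\[
f(v,v')=\Big((x'-x)(y'-y),\ \ (\ep-\ep')\log\frac{y'-y}{x'-x},\ \ \ep\ep'\Big)\in\mathbb{R}^3,
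\]
and order $\mathbb{R}^3$ lexicographically.

\begin{lem}\label{lem:exchange}
Suppose that $v_1\lhd v_2$, $v_1'\lhd v_2'$, and $v_i\prec v_j'$ for all $i,j$. Then
\[
f(v_1,v_1')+f(v_2,v_2')>f(v_1,v_2')+f(v_2,v_1').
\]
\end{lem}

\begin{proof}
The first coordinate of the difference is
\[
(x_2-x_1)(y_1'-y_2')+(x_2'-x_1')(y_1-y_2)\geq0.
\]
Let $\psi_{ij}$ be the logarithm of the slope from $v_i$ to $v_j'$. We consider only the case needed below, in which the two points of each pair either have the same position or differ in both coordinates; this is part of the hypothesis from now on.

If both pairs differ in both coordinates, then the first coordinate is positive. Otherwise it is zero. If only $v_1,v_2$ have the same position, then $\ep_1>\ep_2$, and the second coordinate is $(\ep_1-\ep_2)(\psi_{11}-\psi_{12})>0$. If only $v_1',v_2'$ have the same position, then it is $(\ep_1'-\ep_2')(\psi_{21}-\psi_{11})>0$. If both pairs do, then it vanishes, and the third coordinate is $(\ep_1-\ep_2)(\ep_1'-\ep_2')>0$.
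\end{proof}

\subsection{The choice of a chain}\label{subsec:greedy}
Call $\bk$ \emph{critical} if $\wid(\bk)>n$, while removing any part gives width at most $n$. In this case each nonempty $\kappa^b$ has a single part $k_b$, and every chain of weight greater than $n$ meets every such bracelet $b$.

Fix a diagram $D$ with $\bk=\bk(D)$ critical. Choose $\ep:S\to\{\pm1\}$ with $\ep(Bs)=\ep(s)$ and $\ep(ms)=-\ep(s)$. The signed points $(z(s),\ep(s))$ are called \emph{nodes}, and form a set $\V$. Both $B$ and $m$ act on $\V$, and $m(x,y,\ep)=(y,x,-\ep)$.

Let $F(v)\subset S$ be the fibre over a node $v$. Its size is $k_b$, where $b$ is the bracelet of $v$, and we call it the weight of $v$. A \emph{chain} is a subset of $\V$ totally ordered by $\prec$. The maximal weight of a chain is $\wid(\bk)$.

For a chain $C$, let $\widehat C$ be obtained by adding the \emph{corners} $(0,0,0)$ and $(1,1,0)$. The \emph{score} of $C$ is the sum of $f$ over the consecutive pairs of $\widehat C$. This sum does not change if we apply $m$ or $\beta_w^{\pm1}$ to $\widehat C$. Indeed, $f$ is invariant under $m$. The map $\beta_w$ preserves areas and adds a constant to the logarithm of every slope, and the terms $\ep-\ep'$ sum to zero.

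\begin{df}
A chain is \emph{optimal} if it has maximal weight, and has maximal score among chains of that weight. An optimal chain $v_1\prec\dots\prec v_r$ is \emph{greedy} if the following holds for $1\leq i<r$: among the nodes which come next in an optimal chain beginning with $v_1,\dots,v_i$, the node $v_{i+1}$ is the smallest for $<_1$ if $v_i$ has sign $+1$, and the smallest for $<_2$ if $v_i$ has sign $-1$.
\end{df}

A greedy chain is obtained by starting from the first node of any optimal chain and choosing the nodes in turn. If $C$ is greedy, then so is $mC$, because $m$ reverses signs and interchanges $<_1$ and $<_2$. The chains $C$ and $mC$ are disjoint, because $v$ and $mv$ are distinct and incomparable.

\begin{prop}\label{prop:position}
Let $C,C'$ be greedy chains. Suppose that $v\in C$ and $B^kv\in C'$ with $k\geq1$, and let $w$ be the first $k$ letters of the itinerary of $v$. Put $\Gamma=\widehat C$ and $\Gamma'=\beta_w^{-1}(\widehat{C'})$, so that $v\in\Gamma\cap\Gamma'$. Let $h$ belong to exactly one of $\Gamma,\Gamma'$. Then $h$ is a member of a pair $(c,c')\in\Gamma\times\Gamma'$ such that
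\[
c\lhd c'\ \text{ if }h\prec v,\qquad\qquad c'\lhd c\ \text{ if }h\succ v.
\]
\end{prop}

\begin{proof}
\emph{Step 1.} The preimage of the unit square under $\beta_w$ is a rectangle $I\times J$. Here $I\subset(0,1)$, and $J$ contains $[0,1]$ in its interior. Put $\V'=\beta_w^{-1}(\V)$. The nodes lying in $I\times[0,1]$ are those whose itinerary begins with $w$, and $B^k$ maps them bijectively onto the nodes in $\beta_w(I\times[0,1])$. So $\V$ and $\V'$ agree on $I\times[0,1]$, together with their weights.

It follows that an element of $\V\cup\V'$ belongs to $\V$ if it lies between the corners of $\Gamma$, and to $\V'$ if it lies between the corners of $\Gamma'$. It also follows that two elements of $\Gamma\cup\Gamma'$ either have the same position or differ in both coordinates. Hence any two distinct elements are related by $\prec$ or by $\lhd$.

\emph{Step 2.} Join two distinct elements of $\Gamma\cup\Gamma'$ by an edge if they are incomparable for $\prec$. As in any poset, the connected components of this graph are totally ordered: all elements of one component precede all elements of the next. Each edge joins some $c\in\Gamma\setminus\Gamma'$ to some $c'\in\Gamma'\setminus\Gamma$. Call it of type I if $c\lhd c'$, and of type II if $c'\lhd c$.

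Adjacent edges have the same type, by the transitivity of $\lhd$. So each component with an edge has a type. In such a component, the first element of $\Gamma$ and the first element of $\Gamma'$ are joined, since otherwise the smaller of them would be isolated. The same holds for the last elements.

The two initial corners form an edge of type I in the first component. The two final corners form an edge of type II in the last component. An isolated element lies in $\Gamma\cap\Gamma'$, since otherwise it could be added to one of the chains by Step 1.

It now suffices to prove that every maximal sequence of consecutive components of the same type contains corners. For then all edges before the isolated element $v$ have type I, and all edges after it have type II.

\emph{Step 3.} Suppose that such a sequence contains no corner. Let $U\subset\Gamma$ and $U'\subset\Gamma'$ be its elements. Exchange $U$ and $U'$. By Step 1, we get a chain in $\V$ and a chain in $\V'$, with the old corners. The sum of the two weights is unchanged, so both new chains have maximal weight.

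The sum of the two scores changes only at the two ends of the sequence. The component next to either end is an isolated element or has the opposite type. In the first case there is no change at that end. In the second case the sum strictly increases, by Step 2 and Lemma \ref{lem:exchange}. Since $C$ and $C'$ are optimal, both neighbours are isolated, and both new chains are optimal.

Let $c_0\in\Gamma\cap\Gamma'$ be the isolated element just before the sequence. It is not a corner. Let $c_1,c_1'$ be the first elements of $U,U'$. In the order selected by the sign of $c_0$, we have $c_1<c_1'$ because $C$ is greedy, and $c_1'<c_1$ because $C'$ is greedy. This is a contradiction.
\end{proof}

\section{Straightening law}\label{sec:straight}

\subsection{An order on monomials}
A \emph{test} is a nonempty word $t=t_0\cdots t_{r-1}$ in the digits, with indices read modulo $r$. Put $\zeta_i=z(t_i\cdots t_{i+r-1})$, regarded as a signed point of sign $0$. Then $\zeta_{i+1}=\beta_{t_i}(\zeta_i)$.

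Let $D$ be any diagram. Form the directed graph on $S\times\Z/r\Z$ with an arrow $(s,i)\to(Bs,i+1)$ whenever $a(s)=t_i$. Its components are cycles and paths, and we call the paths \emph{runs}. A vertex $(s,i)$ lies on a cycle if and only if $z(s)=\zeta_i$.

A run from $(s,i)$ to $(s',i')$ has \emph{entry sign} $\sgn\big(a(B^{-1}s)^*-t_{i-1}^*\big)$ and \emph{exit sign} $\sgn\big(t_{i'}-a(s')\big)$. For every vertex $(s,i)$ of the run, the entry sign is $+$ if and only if $z(s)$ is above $\zeta_i$. The exit sign is $+$ if and only if $z(s)$ is to the left of $\zeta_i$.

Let $E_t(D)$ be the number of runs whose two signs differ. Counting runs by their last vertices gives
\[
E_t(D)=\#\big\{(s,i)\ \big|\ a(s)\neq t_i,\ \text{and}\ z(s)\prec\zeta_i\ \text{or}\ z(s)\succ\zeta_i\big\}.
\]
So $E_t(D)$ is a linear function of the sizes $|\kappa^b|$ of $\bk=\bk(D)$. The same holds for the convergent sum
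\[
E(\bk)=\sum_tK^{-2|t|}E_t(D).
\]

\begin{df}
For $\bk,\bk'\in\M_d$, write $\bk'<\bk$ if $E(\bk')<E(\bk)$, or if $E(\bk')=E(\bk)$ and $\bk'$ has more parts than $\bk$.
\end{df}

This is a partial order, and it is compatible with multiplication of monomials. Every $\bk'$ in \eqref{eq:newton} satisfies $\bk'<\bk$.

\begin{lem}\label{lem:determine}
Let $D,D'$ be diagrams on the same labelled set, with $E_t(D)=E_t(D')$ for all tests $t$. Then $\bk(D)$ and $\bk(D')$ have the same sizes $|\kappa^b|$.
\end{lem}

\begin{proof}
Let $N(w)$ be the number of $s\in S$ whose itinerary begins with the word $w$. It suffices to show that $N(w)$ is the same for both diagrams. This holds for words of length one. Assume that it holds for lengths at most $k+1$, and let $w$ be a word in $\A$ of length $k\geq0$.

Take $t=w\,\delta'\,1\,\delta$, where $\delta,\delta'$ are odd digits. A run from index $i$ to index $i'$ corresponds to an occurrence of a word $a\,t_i\cdots t_{i'-1}\,a'$ with $a\neq t_{i-1}$ and $a'\neq t_{i'}$. Its signs differ if and only if $(a^*-t_{i-1}^*)(a'-t_{i'})>0$. At the two indices adjacent to the inserted digit $1$, this condition involves only one of the letters $a,a'$. All other runs, except those from $0$ to $k$, are counted by words of length at most $k+1$. Hence
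\[
\sum_{(a^*-\delta)(a'-\delta')>0}N(awa')
\]
is the same for both diagrams. The alternating sum over the four choices $\delta=a^*\pm1$, $\delta'=a'\pm1$ isolates $2N(awa')$.
\end{proof}

We also need to express $E_t$ as a minimum. For a map $L:S\times\Z/r\Z\to\{\pm\}$, define its \emph{cost} in $D$ to be the sum over all $(s,i)$ of
\begin{equation}\label{eq:cost}
\begin{cases}
[L(s,i)\neq L(Bs,i+1)]&\text{if }a(s)=t_i,\\[2pt]
[L(s,i)\neq\sgn(t_i-a(s))]+[L(Bs,i+1)\neq\sgn(a(s)^*-t_i^*)]&\text{otherwise},
\end{cases}
\end{equation}
where a bracket is $1$ if its condition holds and $0$ if not. The cost counts the sign changes along all cycles and runs, each run being extended by its entry and exit signs. So it is at least $E_t(D)$.

Call $L$ \emph{tight} if equality holds. This means that $L$ is constant on each cycle and has at most one sign change on each extended run.

\subsection{Antisymmetrizing along a greedy chain}
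Let $D$ and $\bk$ be as in Section \ref{subsec:greedy}, and fix a greedy chain $C$. Put
\[
H=\bigcup_{v\in C}F(v),\qquad\Omega=H\sqcup mH .
\]
Then $|H|=\wid(\bk)>n$, and every cycle of $B$ meets $\Omega$.

For a permutation $\pi$ of $H$, let $m_\pi$ be the involution which pairs $ms$ with $\pi s$ for $s\in H$, and agrees with $m$ outside $\Omega$. Put $D_\pi=(S,a,\tau,m_\pi)$, and denote its objects by $B_\pi$ and $z_\pi$. We have $B_\pi=(m_\pi m)B$, where $m_\pi m$ preserves $H$ and $mH$ and fixes all other elements. Define
\[
\Xi=\sum_\pi\sgn(\pi)\,\tr_{\bk(D_\pi)}\in A .
\]
By \eqref{eq:value}, the value of $\Xi$ on matrices of any size $n'$ is
\begin{equation}\label{eq:Xi}
\sum_j\ \det\big(\delta_{j(s),\,j(ms')}\big)_{s,s'\in H}\prod_{\{s,\tau s\}}\big(X_{a(s)}\big)_{j(s),\,j(\tau s)},
\end{equation}
where $j:S\to\{1,\dots,n'\}$ satisfies $j(ms)=j(s)$ for $s\notin\Omega$. The determinant vanishes unless $j$ is injective on $H$ and on $mH$. In particular, $\Xi$ vanishes on $n\times n$ matrices.

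Given a test, we define two maps $L^+,L^-$ on $\Omega\times\Z/r\Z$. Let $G$ be the chain $C$ if $s\in H$, and the chain $mC$ if $s\in mH$. Put
\begin{align*}
L^+(s,i)=+\quad&\text{if and only if}\quad c\lhd\zeta_i\text{ for some }c\in G,\\
L^-(s,i)=-\quad&\text{if and only if}\quad \zeta_i\lhd c\text{ for some }c\in G.
\end{align*}
A chain cannot contain nodes $c,c'$ with $c\lhd\zeta_i\lhd c'$. So both maps equal $+$ if the first condition holds, and both equal $-$ if the second holds. In particular,
\begin{equation}\label{eq:sign}
L^\pm(s,i)=\ep\quad\text{if $G$ has a node of position $\zeta_i$ and sign $\ep$.}
\end{equation}

\begin{lem}\label{lem:tight}
Both $L^+$ and $L^-$ extend to tight maps for $D$.
\end{lem}

\begin{proof}
On a cycle, the prescribed values are constant by \eqref{eq:sign}. On a run with two equal signs, the nodes are northwest of the points $\zeta_i$ if this sign is $+$, and southeast if it is $-$. So the prescribed values equal this sign.

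It remains to consider a run with different signs. We must show that along it the prescribed values never pass from the exit sign back to the entry sign. Let $(s,i)$ and $(B^ks,i+k)$ be vertices of the run, with $k\geq1$ and $s,B^ks\in\Omega$. Apply Proposition \ref{prop:position} to the node $v$ of $s$ and to the two chains attached to $s$ and $B^ks$. Put $\zeta=\zeta_i=\beta_w^{-1}(\zeta_{i+k})$. This point lies between the corners of $\Gamma$ and between those of $\Gamma'$, so no corner is related to it by $\lhd$.

\emph{Case 1.} The entry sign is $+$ and the exit sign is $-$, so that $\zeta\prec v$. Any element of $\Gamma\cup\Gamma'$ related to $\zeta$ by $\lhd$ then precedes $v$. If $c'\in\Gamma'$ and $c'\lhd\zeta$, then there is $c\in\Gamma$ with $c=c'$ or $c\lhd c'$, and so $c\lhd\zeta$. Thus $L^+(B^ks,i+k)=+$ implies $L^+(s,i)=+$. If $c\in\Gamma$ and $\zeta\lhd c$, then likewise $\zeta\lhd c'$ for some $c'\in\Gamma'$. Thus $L^-(s,i)=-$ implies $L^-(B^ks,i+k)=-$.

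\emph{Case 2.} The entry sign is $-$ and the exit sign is $+$, so that $v\prec\zeta$. Now the elements related to $\zeta$ by $\lhd$ come after $v$. If $c\in\Gamma$ and $c\lhd\zeta$, then $c'\lhd\zeta$ for some $c'\in\Gamma'$. If $c'\in\Gamma'$ and $\zeta\lhd c'$, then $\zeta\lhd c$ for some $c\in\Gamma$. Thus $L^+(s,i)=+$ implies $L^+(B^ks,i+k)=+$, and $L^-(B^ks,i+k)=-$ implies $L^-(s,i)=-$.
\end{proof}

We keep the names $L^\pm$ for these extensions.

\begin{prop}\label{prop:lower}
For every $\pi$, either $\bk(D_\pi)<\bk$ or $\bk(D_\pi)=\bk$. In the second case, $L^+$ and $L^-$ are tight for $D_\pi$ for every test.
\end{prop}

\begin{proof}
The maps $L^\pm(\,\cdot\,,i)$ are constant on $H$ and on $mH$. So $L^\pm(B_\pi s,i)=L^\pm(Bs,i)$ for all $s$ and $i$. By \eqref{eq:cost}, they have the same cost in $D_\pi$ as in $D$. Hence $E_t(D_\pi)\leq E_t(D)$, and equality means that they are tight for $D_\pi$.

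If some inequality is strict, then $E(\bk(D_\pi))<E(\bk)$. Otherwise, Lemma \ref{lem:determine} shows that $\bk(D_\pi)$ is obtained from $\bk$ by replacing each part $k_b$ with a partition of $k_b$. Then it equals $\bk$ or has more parts.
\end{proof}

\subsection{The leading coefficient}
Let $W$ be the group of permutations $\phi$ of $S$ which preserve $a$, $H$ and $mH$, commute with $\tau$, and commute with $m$ outside $\Omega$. Since every cycle of $B$ meets $\Omega$, an element of $W$ is determined by its restriction to $\Omega$.

\begin{lem}\label{lem:even}
Every $\phi\in W$ restricts to an even permutation of $\Omega$.
\end{lem}

\begin{proof}
For $s\in\Omega$, let $k\geq1$ be minimal with $B^ks\in\Omega$. Let $w(s)$ be the first $k$ letters of the itinerary of $s$, and put $e(s)=mB^ks=\tau B^{k-1}s$. Then $e$ is an involution of $\Omega$, and $w(e(s))=w(s)^*$. Put
\[
\theta(s)=\big(w(s),\ [s\in H],\ [e(s)\in H]\big).
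\]
Then $\theta(e(s))$ is determined by $\theta(s)$. The permutation $\phi$ commutes with $e$ and preserves $\theta$.

We claim that $\theta(e(s))\neq\theta(s)$. Otherwise $w(s)=w(s)^*$, and the nodes of $s$ and $e(s)$ lie in the same chain. They are distinct, since their signs are opposite. Let $z(s)=(x,y)$, and let $c$ be the integer with digits $w(s)$. Then $z(e(s))=(x',y')=\big((y+c)/K^k,\ K^kx-c\big)$, and so $y'-y=-K^k(x'-x)$. Hence the two nodes are incomparable, a contradiction.

Choose one value from each pair $\{\theta(s),\theta(e(s))\}$. This splits $\Omega$ into two $\phi$-stable sets which are exchanged by $e$. The restrictions of $\phi$ to them are conjugate, so they have the same sign.
\end{proof}

\begin{prop}\label{prop:leading}
Exactly $|W|/\prod_bk_b$ permutations $\pi$ satisfy $\bk(D_\pi)=\bk$, and all of them are even.
\end{prop}

\begin{proof}
For $\phi\in W$, we have $\phi m\phi^{-1}=m_\pi$ for some $\pi$, and $\bk(D_\pi)=\bk$. Here $\pi=\phi m\phi^{-1}m$ on $H$, so $\sgn(\pi)=\sgn(\phi|_H)\sgn(\phi|_{mH})=1$ by Lemma \ref{lem:even}. We show in three steps that every $\pi$ with $\bk(D_\pi)=\bk$ arises in this way.

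\emph{Step 1.} Let $s\in H$ and $z_\pi(s)=(x,y)$. We claim that $C$ has a node of position $(x,y)$. Write $z_\pi(s)=z(u)$, and consider the tests $u^l\,(2g+1)\,1\,u^l$. Their points $\zeta_0$ are strictly southeast of $(x,y)$, and tend to it as $l\to\infty$. In $D_\pi$, the vertex $(s,0)$ lies on a run with both signs $+$. By Proposition \ref{prop:lower} we have $L^+(s,0)=+$, so $c\lhd\zeta_0$ for some $c\in C$.

In the limit we find a node of $C$ whose position $(x_1,y_1)$ satisfies $x_1\leq x$ and $y_1\geq y$. Using $L^-$ and the tests $u^l\,1\,(2g+1)\,u^l$, we find one whose position $(x_2,y_2)$ satisfies $x_2\geq x$ and $y_2\leq y$. Since $C$ is a chain, these two nodes coincide. This proves the claim. Applying $m_\pi$ gives the same statement for $mH$ and $mC$.

\emph{Step 2.} For $s\in\Omega$, let $\ep_\pi(s)$ be the sign of the node found in Step 1. Then $\ep_\pi(m_\pi s)=-\ep_\pi(s)$. Take the test $u$ with $z_\pi(s)=z(u)$. The vertices $(B_\pi^is,i)$ form a cycle for $D_\pi$, on which $L^+$ is constant. By \eqref{eq:sign}, $\ep_\pi$ is constant on the elements of $\Omega$ in a cycle of $B_\pi$. Every cycle of $B_\pi$ meets $\Omega$, since otherwise it would be a cycle of $B$. So $\ep_\pi$ extends to a $B_\pi$-invariant function on $S$, which changes sign under $m_\pi$.

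\emph{Step 3.} For $v\in C$, let $F_\pi(v)$ be the set of $s\in S$ with $(z_\pi(s),\ep_\pi(s))=v$. It lies in a single cycle of $B_\pi$, and $\bk(D_\pi)=\bk$, so $|F_\pi(v)|\leq|F(v)|$. By Step 1, $H$ is contained in the union of the $F_\pi(v)$. Hence $H$ equals this union, and all these inequalities are equalities.

For each bracelet $b$ with $\kappa^b\neq\emptyset$, choose a node $v\in C$ belonging to $b$, and elements $s\in F(v)$ and $s'\in F_\pi(v)$. They have the same itinerary, and lie on cycles of the same length. Put
\[
\phi(B^is)=B_\pi^is',\qquad\phi(mB^is)=m_\pi B_\pi^is'\qquad(i\in\Z).
\]
This defines an isomorphism $\phi:D\to D_\pi$ which preserves positions and signs. Thus $\phi(H)=H$, so $\phi\in W$ and $m_\pi=\phi m\phi^{-1}$.

It remains to find the stabilizer of $m$ in $W$. It consists of the automorphisms of $D$ which preserve $H$. They preserve positions, and the nodes of $C$ have distinct positions. So they preserve each $F(v)$ with $v\in C$, and hence each cycle of $B$. Such an automorphism rotates the orbit belonging to $b$ by a multiple of $|b|$, and all these rotations preserve $H$. So the stabilizer has order $\prod_bk_b$.
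\end{proof}

\begin{thm}\label{thm:straight}
Let $\bk\in\M_d$ with $\wid(\bk)>n$. Then there is an element
\[
\sigma_{\bk}+\sum_{\bk'<\bk}c_{\bk'}\,\sigma_{\bk'}\qquad\big(c_{\bk'}\in\Z[\tfrac12]\big)
\]
which vanishes on $n\times n$ matrices.
\end{thm}

\begin{proof}
The monomial $\sigma_{\bk}$ is divisible by a critical one, and the order is compatible with multiplication. So we may assume that $\bk$ is critical. By Propositions \ref{prop:lower} and \ref{prop:leading} and by \eqref{eq:newton}, the element $\pm\Xi/|W|$ has the required form with $c_{\bk'}\in\Q$. We must show that no odd prime $\ell$ divides a denominator.

Evaluate on matrices of size $n'=2d$. The group $W$ acts on the maps $j$ in \eqref{eq:Xi}. It preserves the product, and it preserves the determinant by Lemma \ref{lem:even}. It acts freely on the maps which are injective on $H$ and on $mH$. Hence the value of $\Xi/|W|$ is a polynomial with integer coefficients.

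On the other hand, $\M_d=\M_{d,n'}$. By Theorem \ref{thm:gen}, the monomials of degree $d$ span the invariants of degree $d$ of $n'\times n'$ matrices over $\overline{\mathbb{F}}_\ell$. By Corollary \ref{cor:count} and Lemma \ref{lem:dim}, their number is at most the dimension of this space. So their values are linearly independent modulo $\ell$. If $\ell$ divided the least common denominator of the $c_{\bk'}$, then multiplying by this denominator and reducing modulo $\ell$ would give a nontrivial relation among them.
\end{proof}

\begin{ex}
Let $n=2$. The monomial $\sigma_1(xxx^*)$ in Example \ref{ex:width}(1) is critical. Its expression in monomials of width at most $2$ is
\[
\sigma_1(xxx^*)=\sigma_1(x)\,\sigma_1(xx^*)-\sigma_2(x)\,\sigma_1(x).
\]
\end{ex}

\section{Monomial basis}\label{sec:basis}

\subsection{The basis theorem}
We now combine the two halves.

\begin{thm}\label{thm:main}
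Let $n\geq1$ and $p,q\geq0$, and suppose that ${\rm char}\,\F\neq2$. Then the values of the monomials $\sigma_{\bk}$ with $\wid(\bk)\leq n$ form a basis of
\[
R_\F=\F\big[M_n^{\,p}\oplus{\rm Sym}_n^{\,q}\big]^{{\rm O}_n}.
\]
If ${\rm char}\,\F=0$, then so do the values of the products of traces $\tr_{\bk}$ with $\wid(\bk)\leq n$.
\end{thm}

\begin{proof}
By Theorems \ref{thm:gen} and \ref{thm:straight} and induction on the finite poset $\M_d$, the $\sigma_{\bk}$ with $\bk\in\M_{d,n}$ span $R_{\F,d}$. By Corollary \ref{cor:count} and Lemma \ref{lem:dim}, we have $|\M_{d,n}|\leq\dim R_{\F,d}$. So they form a basis.

The multipartitions $\bk'$ in \eqref{eq:newton} are obtained by splitting parts of $\bk$, which does not increase the width. So in characteristic zero \eqref{eq:newton} is an invertible triangular change of basis.
\end{proof}

\begin{ex}
By Example \ref{ex:width}(2), the invariants of bidegree $(2,2)$ of two symmetric matrices have dimension $1$, $6$, $9$ and $10$ for $n=1$, $n=2$, $n=3$ and $n\geq4$, respectively.
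\end{ex}

\begin{rem}
For odd $n$ we have ${\rm O}_n={\rm SO}_n\times\{\pm1\}$, so Theorem \ref{thm:main} also gives a basis of the ${\rm SO}_n$-invariants.
\end{rem}

\subsection{Relations and equivariant maps}
Order the monomials of $A$ first by degree and then by $<$, and break the remaining ties lexicographically. This total order is compatible with multiplication. Let $\mathcal{J}_n$ be the kernel of the evaluation map $A\otimes\F\to R_\F$.

\begin{cor}\label{cor:groebner}
The elements $\Xi/|W|$, one for each critical multipartition, form a Gr\"obner basis of $\mathcal{J}_n$. The initial ideal of $\mathcal{J}_n$ is spanned by the monomials of width greater than $n$, and it is generated by square-free monomials.
\end{cor}

\begin{proof}
Every monomial of width greater than $n$ is a multiple of a critical one. A critical monomial is square-free, and is the leading monomial of its element $\Xi/|W|$. By Theorem \ref{thm:main}, the number of monomials of degree $d$ and width greater than $n$ is the dimension of $\mathcal{J}_n$ in degree $d$. So there are no other leading monomials.
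\end{proof}

Finally, enlarge $\A$ by two new letters $o\neq o^*$. For a word $w$ in $\A$, possibly empty, the word $ow$ is primitive.

\begin{cor}\label{cor:covariants}
The algebra of ${\rm O}_n$-equivariant polynomial maps $M_n^{\,p}\oplus{\rm Sym}_n^{\,q}\to M_n$ has a basis consisting of the maps $\sigma_{\bk}X_w$ for which the monomial $\sigma_{\bk}\,\sigma_1([ow])$ has width at most $n$.
\end{cor}

\begin{proof}
The assignment $\Phi\mapsto\tr(X_o\Phi)$ identifies the equivariant maps with the invariants which are linear in $X_o$. The monomials which are linear in $X_o$ are the $\sigma_{\bk}\,\sigma_1([ow])$, each for a unique pair $(\bk,w)$. Now apply Theorem \ref{thm:main} with $p+1$ in place of $p$.
\end{proof}

\begin{rem}
By Corollary \ref{cor:covariants}, the words $X_w$ for which $\sigma_1([ow])$ has width at most $n$ are linearly independent. So every nonzero polynomial identity of $n\times n$ matrices with the transpose involution contains a word for which this width exceeds $n$.
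\end{rem}

\end{document}
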